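\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sti}{{\star_{\mathrm i}}}
\newcommand{\stb}{{\star_{\mathrm b}}}
\newcommand{\dd}{\mathbf d}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}

\begin{document}

\title{An Annihilator Approach to Simplicial Dirac Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seslija, van der Schaft and Scherpen discretized the Stokes-Dirac structure on a simplicial complex and its circumcentric dual, and showed that the result is again a Dirac structure. This paper gives a simpler proof, valid in all dimensions and degrees and for both of their structures. We sort the variables into primal and dual ones instead of flows and efforts. The power that the dual variables exchange with the primal solution generated by one simplex is then exactly the residual of the dual equation on the corresponding dual cell. Hence the structure is the product of a subspace and its annihilator. No matrix representation or prior summation by parts formula is needed, and the orientation signs are derived from the geometry.
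\end{abstract}

\section{Introduction}
The aim of this paper is to reduce the main theorem of Seslija, van der Schaft and Scherpen \cite{SSS12} to one evaluation on one simplex.

The Stokes-Dirac structure \cite{vdSM02} describes two coupled conservation laws on a manifold, together with the power that crosses its boundary. In \cite{SSS12} the manifold is replaced by a simplicial complex and its dual, in the language of discrete exterior calculus \cite{DHLM,Hirani}. Theorem~4.1 of \cite{SSS12} asserts that the discretized relations form a Dirac structure, and Theorem~4.2 asserts the same with the roles of the two meshes exchanged. These results are what make the discretized models port-Hamiltonian. A related construction with mixed boundary inputs is given in \cite{KM17}.

The original proof first establishes a summation by parts formula. It then expands the bilinear form on two arbitrary elements of the structure, commutes four wedge products, applies the formula twice, and counts dimensions. The shortest proof we know of is the later one in \cite[Theorem~2]{SSS14}. There the dual derivatives are \emph{defined} as signed transposes of the primal derivative and the trace, and the structure is presented as the graph of a skew-symmetric $3\times3$ block operator. That argument is correct, but the skew-symmetry has to be understood relative to the signed wedge pairing. (For even $p$, as in the wave and Maxwell equations, the operator is not skew-symmetric as a plain matrix.) Its verification, and the passage from skew-symmetry to the Dirac property, are left to the reader.

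Our argument has two antecedents. The first is the notion of a separable Dirac structure, the product of a subspace and its annihilator. Van der Schaft and Maschke \cite{vdSM13} use it, as an abstract form of Tellegen's theorem, to build Dirac structures on graphs. For $q=1$ the structure of \cite{SSS12} is their effort-continuous graph Dirac structure, up to signs and the names of the variables. The second is the classical determination of the incidence signs of dual cells by means of an outward vector. For the interior faces this is carried out by Schulz and Tsogtgerel \cite[Section~2.3]{ST}. Neither idea is claimed as new.

\vspace{0.15cm}
\noindent\textbf{Contribution and outline of the paper.}
We observe that the simplicial Dirac structures, although not separable with respect to flows and efforts, are separable with respect to primal and dual variables, and that this can be read off one simplex at a time. Section~\ref{sec:dirac} contains the linear algebra. Section~\ref{sec:dec} fixes the definitions and derives the orientation signs that \cite{SSS14} takes as given. With those signs in hand, the main theorem follows in Section~\ref{sec:main} from the single evaluation \eqref{eq:key}. Section~\ref{sec:ex} interprets this evaluation physically. No result of the papers cited above is assumed.

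\section{Dirac Structures and Annihilators}\label{sec:dirac}
All vector spaces are real and finite-dimensional. A pairing $\langle e|f\rangle$ between a space of flows $\mathcal F$ and a space of efforts $\mathcal E$ defines on $\mathcal F\times\mathcal E$ the symmetric form
\begin{equation}\label{eq:sym}
\lla (f^1,e^1),(f^2,e^2)\rra=\langle e^1|f^2\rangle+\langle e^2|f^1\rangle\,.
\end{equation}

\begin{dfn}
A subspace $\mathcal D\subset\mathcal F\times\mathcal E$ is called a Dirac structure if it equals its orthogonal complement $\mathcal D^\perp$ for the form \eqref{eq:sym}.
\end{dfn}

Only the form enters this definition, so we are free to split the total space in another way. Suppose that it is written as $A\times B$, with
\begin{equation}\label{eq:split}
\lla (a^1,b^1),(a^2,b^2)\rra=P(a^1,b^2)+P(a^2,b^1)
\end{equation}
for a nondegenerate pairing $P:A\times B\to\mathbb R$. Denote annihilators with respect to $P$ by a superscript $\circ$.

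\begin{prop}[cf.\ {\cite[Section~2.3]{vdSM13}}]\label{prop:ann}
For subspaces $U\subset A$ and $V\subset B$, the product $U\times V$ is a Dirac structure if and only if $V=U^\circ$.
\end{prop}

\begin{proof}
Testing against $0\times V$ and $U\times 0$ gives $(U\times V)^\perp=V^\circ\times U^\circ$. If $V=U^\circ$, then also $V^\circ=U^{\circ\circ}=U$.
\end{proof}

\section{Elements of Discrete Exterior Calculus}\label{sec:dec}
The setting is that of \cite{SSS12}. Thus $K$ is a finite, oriented, manifold-like simplicial complex of dimension $n$, and $\partial K$ carries the induced orientation. The complex is well-centered: the circumcenter $c(\sigma)$ of each simplex $\sigma$ lies in the interior of $\sigma$.

\subsection{Dual cells and their boundaries}
We represent orientations by frames, or by signs in dimension zero, and write $(X,Y)$ for a frame of $X$ followed by a frame of $Y$. A face $Y$ of $X$ has the induced orientation if $X=(\nu,Y)$ for an outward vector $\nu$.

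The \emph{interior dual} $\sti\sigma$ of an oriented $k$-simplex $\sigma$ is the sum of the elementary simplices
\[
[c(\sigma^k),c(\sigma^{k+1}),\dots,c(\sigma^n)]\,,\qquad \sigma=\sigma^k\prec\sigma^{k+1}\prec\dots\prec\sigma^n\,,
\]
oriented so that $(\sigma,\sti\sigma)$ is the orientation of $K$. Here $\prec$ means ``is a face of''. If $\sigma$ lies in $\partial K$, the same construction inside $\partial K$ gives the \emph{boundary dual} $\stb\sigma$. Otherwise we set $\stb\sigma=0$. The interior dual cells make up $\sti K$, and the boundary dual cells make up $\stb K=\partial(\star K)$.

Given $\sigma$, the symbol $\sum_\tau$ will always denote a sum over the $(k+1)$-simplices $\tau\succ\sigma$, each oriented so that it induces the given orientation on $\sigma$. The \emph{dual boundary} $\partial\sti\sigma$ is the sum of the faces $\sti\tau$ and $\stb\sigma$ of the cell $\sti\sigma$, each taken with the orientation induced by that cell. This is the operator of \cite[Definition~3.12]{SSS12}, and its signs are as follows.

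\begin{prop}\label{prop:sign}
For a $k$-simplex $\sigma$ with $0\le k<n$,
\begin{equation}\label{eq:bd}
\partial\sti\sigma=(-1)^{k+1}\sum_\tau\sti\tau+(-1)^k\,\stb\sigma\,.
\end{equation}
\end{prop}

\begin{proof}
We compare orientations on one elementary simplex, hence inside one flat $n$-simplex. At the face $\sti\tau$, the vector $\nu=c(\tau)-c(\sigma)$ points out of $\sti\sigma$, while $-\nu$ points out of $\tau$ at $\sigma$. So
\[
(\sigma,\sti\sigma)=(\tau,\sti\tau)=(-\nu,\sigma,\sti\tau)=(-1)^{k+1}(\sigma,\nu,\sti\tau)\,.
\]
At the face $\stb\sigma$, where $\sigma^{n-1}$ lies in $\partial K$, the vector $\nu=c(\sigma^{n-1})-c(\sigma^n)$ points out of both $\sti\sigma$ and $K$. So
\[
(\sigma,\sti\sigma)=(\nu,\sigma,\stb\sigma)=(-1)^k(\sigma,\nu,\stb\sigma)\,.
\]
Cancelling the frame of $\sigma$ gives the two signs.
\end{proof}

\subsection{Cochains and the wedge product}
A discrete $k$-form, or cochain, is a real function on the oriented $k$-cells of a complex $L$ that changes sign with the orientation. These functions form the space $\Omega_d^k(L)$. Cochains on dual cells carry a caret.

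The derivatives are dual to the boundary operators. On $K$ we have $(\dd\alpha)(\tau)=\alpha(\partial\tau)$. In particular, the cochain $\chi_\sigma$ that equals $1$ on $\sigma$ and vanishes on all other simplices satisfies $\dd\chi_\sigma=\sum_\tau\chi_\tau$. For cochains $\hat\beta_{\mathrm i}$ on $\sti K$ and $\hat\beta_{\mathrm b}$ on $\stb K$ of the same degree, regarded together as one cochain $\hat\beta$, the dual derivatives are defined by
\begin{equation}\label{eq:d}
(\dd_{\mathrm i}\hat\beta_{\mathrm i}+\dd_{\mathrm b}\hat\beta_{\mathrm b})(\sti\sigma)=\hat\beta(\partial\sti\sigma)\,.
\end{equation}

Finally, let $(L,\star)$ be either $(K,\sti)$ or $(\partial K,\stb)$. The wedge product of a primal $k$-cochain $\alpha$ and a dual $l$-cochain $\hat\beta$, with $k+l=\dim L$, is given by
\begin{equation}\label{eq:wedge}
\langle\alpha\wedge\hat\beta,L\rangle=\sum_{\sigma\in L,\ \dim\sigma=k}\alpha(\sigma)\,\hat\beta(\star\sigma)=(-1)^{kl}\langle\hat\beta\wedge\alpha,L\rangle\,.
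\end{equation}
The sum does not depend on how the individual simplices are oriented. Being a dot product of coefficient vectors, this pairing is nondegenerate.

\section{Simplicial Dirac Structures}\label{sec:main}
Let $p,q$ be positive integers with $p+q=n+1$. The flows and efforts are
\begin{align*}
f=(\hat f_p,f_q,f_b)\in\mathcal F^d_{p,q}&=\Omega_d^p(\sti K)\times\Omega_d^q(K)\times\Omega_d^{q-1}(\partial K)\,,\\
e=(e_p,\hat e_q,\hat e_b)\in\mathcal E^d_{p,q}&=\Omega_d^{q-1}(K)\times\Omega_d^{p-1}(\sti K)\times\Omega_d^{p-1}(\stb K)\,,
\end{align*}
and the form \eqref{eq:sym} is built from the power
\begin{equation}\label{eq:power}
\langle e|f\rangle=\langle e_p\wedge\hat f_p+\hat e_q\wedge f_q,K\rangle+\langle\hat e_b\wedge f_b,\partial K\rangle\,.
\end{equation}

\begin{thm}[{\cite[Theorem~4.1]{SSS12}}]\label{thm:main}
The subspace $\mathcal D_d\subset\mathcal F^d_{p,q}\times\mathcal E^d_{p,q}$ defined by
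\begin{gather}
f_q=\dd e_p\,,\qquad f_b=(-1)^p e_p|_{\partial K}\,,\label{eq:U}\\
\hat f_p=(-1)^{pq+1}(\dd_{\mathrm i}\hat e_q+\dd_{\mathrm b}\hat e_b)\label{eq:V}
\end{gather}
is a Dirac structure.
\end{thm}

\begin{proof}
Group the variables as $a=(e_p,f_q,f_b)$ and $b=(\hat f_p,\hat e_q,\hat e_b)$. Each term of \eqref{eq:power} pairs one entry of $a$ with one entry of $b$. So \eqref{eq:power} is a nondegenerate pairing $P(a,b)$, and \eqref{eq:split} holds. Moreover $\mathcal D_d=U\times V$, where $U$ is defined by \eqref{eq:U} and $V$ by \eqref{eq:V}.

The space $U$ is spanned by its elements $u_\sigma$ with $e_p=\chi_\sigma$, where $\dim\sigma=q-1$. Write $\hat e=(\hat e_q,\hat e_b)$. By \eqref{eq:wedge}, and then by \eqref{eq:bd} with $k=q-1$,
\begin{equation}\label{eq:key}
\begin{split}
P(u_\sigma,b)&=\hat f_p(\sti\sigma)+(-1)^{q(p-1)}\sum_\tau\hat e_q(\sti\tau)+(-1)^{p+(p-1)(q-1)}\hat e_b(\stb\sigma)\\
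&=\hat f_p(\sti\sigma)+(-1)^{pq}\,\hat e(\partial\sti\sigma)\,,
\end{split}
\end{equation}
the two exponents being $pq-q$ and $pq-(q-1)$. By \eqref{eq:d}, this vanishes exactly when \eqref{eq:V} holds on the cell $\sti\sigma$. Hence $U^\circ=V$, and Proposition~\ref{prop:ann} applies.
\end{proof}

\begin{rmk}
Proposition~\ref{prop:ann} is an equivalence, so \eqref{eq:U} determines \eqref{eq:V}. If any coefficient in \eqref{eq:bd} for $k=q-1$ were altered, Theorem~\ref{thm:main} would fail. Every proof must therefore establish or postulate \eqref{eq:bd}. In particular, the interior and boundary signs are opposite. This agrees with the matrices in \cite[Section~6.1]{SSS12} and \cite{SSS14}, although the last line of the proof of \cite[Proposition~3.1]{SSS12} prints them as equal.
\end{rmk}

For the second structure the meshes change places:
\begin{align*}
f=(f_p,\hat f_q,\hat f_b)\in\tilde{\mathcal F}^d_{p,q}&=\Omega_d^p(K)\times\Omega_d^q(\sti K)\times\Omega_d^{q-1}(\stb K)\,,\\
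e=(\hat e_p,e_q,e_b)\in\tilde{\mathcal E}^d_{p,q}&=\Omega_d^{q-1}(\sti K)\times\Omega_d^{p-1}(K)\times\Omega_d^{p-1}(\partial K)\,,
\end{align*}
with $\langle e|f\rangle=\langle\hat e_p\wedge f_p+e_q\wedge\hat f_q,K\rangle+\langle e_b\wedge\hat f_b,\partial K\rangle$.

\begin{thm}[{\cite[Theorem~4.2]{SSS12}}]\label{thm:second}
The subspace $\tilde{\mathcal D}_d\subset\tilde{\mathcal F}^d_{p,q}\times\tilde{\mathcal E}^d_{p,q}$ defined by
\[
f_p=(-1)^{pq+1}\dd e_q\,,\qquad e_b=(-1)^pe_q|_{\partial K}\,,\qquad \hat f_q=\dd_{\mathrm i}\hat e_p+\dd_{\mathrm b}\hat f_b
\]
is a Dirac structure.
\end{thm}

\begin{proof}
Take $a=(e_q,f_p,e_b)$ and $b=(\hat f_q,\hat e_p,\hat f_b)$, and let $P(a,b)$ again be the power. Then $\tilde{\mathcal D}_d=U\times V$, where the first two equations define $U$ and the third defines $V$. The space $U$ is spanned by its elements $u_\sigma$ with $e_q=\chi_\sigma$, where $\dim\sigma=p-1$. With $\hat e=(\hat e_p,\hat f_b)$, formulas \eqref{eq:wedge} and \eqref{eq:bd} give
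\begin{equation}\label{eq:key2}
\begin{split}
P(u_\sigma,b)&=\hat f_q(\sti\sigma)+(-1)^{pq+1+p(q-1)}\sum_\tau\hat e_p(\sti\tau)+(-1)^p\hat f_b(\stb\sigma)\\
&=\hat f_q(\sti\sigma)-\hat e(\partial\sti\sigma)\,.
\end{split}
\end{equation}
Hence $U^\circ=V$ by \eqref{eq:d}, and Proposition~\ref{prop:ann} applies.
\end{proof}

\section{Physical Examples}\label{sec:ex}
\subsection{Maxwell's equations}
Let $n=3$ and $p=q=2$. Put $e_p=E$, $\hat e_q=\hat H$, $f_q=-\partial_tB$ and $\hat f_p=-\partial_t\hat D$, and extend $\hat H$ to $\stb K$ by $\hat e_b$. The subspace $U$ expresses Faraday's law together with the trace of $E$. For an edge $\sigma$, the vanishing of \eqref{eq:key} reads
\[
\partial_t\hat D(\sti\sigma)=\hat H(\partial\sti\sigma)\,.
\]
This is Amp\`ere's law on the dual face. Thus the solutions of Amp\`ere's law are precisely the dual variables that exchange no power with any solution of Faraday's law.

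\subsection{Telegraph equations}
Let $n=p=q=1$. Let $[v_0,v_1]$ be the first edge of a transmission line and $\hat v$ its midpoint. For $\sigma=v_0$ we have $\tau=[v_1,v_0]$, $\sti\tau=-\hat v$ and $\stb\sigma=-v_0$. So \eqref{eq:bd} gives $\partial[v_0,\hat v]=\hat v-v_0$, as it should. With $\hat f_q=-\partial_t\hat\phi$, the vanishing of \eqref{eq:key2} becomes
\[
\partial_t\hat\phi([v_0,\hat v])=\hat f_b(v_0)-\hat e_p(\hat v)\,,
\]
which is Kirchhoff's voltage law for the first inductor of the line.

\section{Concluding Remarks}
Both simplicial Dirac structures have the form $U\times U^\circ$, with $U$ the solution space of the primal equations. We close with two comments.

\vspace{0.15cm}
\noindent\textbf{Relation to the earlier proofs.}
Those proofs show that a sum $P(a^1,b^2)+P(a^2,b^1)$ vanishes on the structure, by expansion in \cite{SSS12} and by matching transposed blocks in \cite{SSS14}, and then require a maximality argument. After the regrouping, each summand vanishes by itself, and the one evaluation \eqref{eq:key} identifies the whole annihilator. Maximality is reduced to $U^{\circ\circ}=U$. The summation by parts formula of \cite{SSS12} is the statement $P(U,V)=0$, so it is now an outcome of the proof.

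\vspace{0.15cm}
\noindent\textbf{Other meshes.}
The proof of Proposition~\ref{prop:sign} uses only that $c(\sigma)$ is an interior point of $\sigma$. It therefore covers barycentric duals of complexes that are not well-centered. The proofs in Section~\ref{sec:main} apply unchanged to any finite pair of dual cell complexes for which \eqref{eq:bd}--\eqref{eq:wedge} hold.

\end{document}
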